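\documentclass[reqno,12pt]{amsproc}

\usepackage{amsfonts,amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\PP{\mathbb{P}}
\newcommand\Et{\mathbb{E}}
\newcommand\EX{\mathbf{E}_X}
\newcommand\one{\mathbf{1}}
\newcommand\hgt{\mathrm{ht}}
\newcommand\sgn{\mathrm{sgn}}
\newcommand\eps{\varepsilon}

\begin{document}

\title[Local limit theorems for zeta zeros]{Weighted zero density estimates and local limit theorems for the zeros of the zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maples and Rodgers proved a central limit theorem for mesoscopic linear statistics of the zeros of the Riemann zeta function. For the same test functions and at every mesoscopic scale, we prove an unconditional local limit theorem. Its error term has the best possible order, and it holds for deviations up to a constant multiple of the variance.

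On the Riemann hypothesis we resolve individual values. A random interval in which $n$ zeros are expected contains exactly $m$ zeros with a probability of the order predicted by the Gaussian density, for every integer $m=n+O(\log n)$.
\end{abstract}

\maketitle

\section{Introduction}
\label{1}

This note concerns the fine distribution of mesoscopic counts of zeros of the Riemann zeta function. We write the non-trivial zeros as $\beta_0+i\gamma_0$, count them with multiplicity, and let $N(T)$ be the number with $0<\gamma_0\le T$. The Riemann hypothesis (RH) is assumed only where we say so.

Throughout, $t$ is uniformly distributed on $[T,2T]$, and $n=n(T)$ satisfies
$$
n\to\infty,\qquad n=o(\log T).
$$
We fix a real function $\eta$ of compact support and bounded variation for which $\int|x||\hat\eta(x)|^2dx$ diverges, and put
$$
\Delta_\eta=\sum_{\gamma_0}\eta\Big(\frac{\log T}{2\pi n}(\gamma_0-t)\Big),\qquad
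\widetilde\Delta_\eta=\Delta_\eta-n\int_\R\eta,\qquad
V=\int_{-n}^n|x||\hat\eta(x)|^2dx .
$$
Our starting point is the main theorem of \cite{MR}.

\begin{theorem}[Maples--Rodgers]
\label{MRthm}
As $T\to\infty$, the variable $\widetilde\Delta_\eta$ has mean $o(1)$ and variance asymptotic to $V$, and $\widetilde\Delta_\eta/\sqrt V\Rightarrow\mathcal N(0,1)$.
\end{theorem}

This describes $\widetilde\Delta_\eta$ at the resolution $\sqrt V$ and in the range $O(\sqrt V)$. We improve the resolution to $O(1)$ and the range to order $V$. Write
$$
g_V(y)=(2\pi V)^{-1/2}e^{-y^2/2V}.
$$

\begin{theorem}
\label{main1}
There is a constant $c=c(\eta)>0$ such that the following hold for large $T$.
\begin{enumerate}[(i)]
\item Uniformly for $|y|\le cV$,
\begin{equation}
\label{tail}
\PP(\widetilde\Delta_\eta>y)=\int_y^\infty g_V(u)\,du+O\big(g_V(y)\big).
\end{equation}
\item For each fixed $A$ there is a constant $\ell$ such that $\PP(|\widetilde\Delta_\eta-y|\le \ell)\gg g_V(y)$ uniformly for $|y|\le AV$.
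\item On RH, \eqref{tail} holds uniformly for $|y|\le AV$, for each fixed $A$.
\end{enumerate}
\end{theorem}

\begin{corollary}[A local limit theorem]
\label{LLT}
Let $J=J(T)$ be an interval, possibly infinite, whose length tends to infinity and whose distance from the origin is $o(V)$. Then, unconditionally,
$$
\PP(\widetilde\Delta_\eta\in J)\sim\int_J g_V(u)\,du .
$$
\end{corollary}

For $\eta=\one_{[0,1]}$ the statistic counts the zeros in an interval, and $V=\pi^{-2}\log n+O(1)$. Since this count is an integer, the error in \eqref{tail} cannot be replaced by $o(g_V(y))$, and Corollary \ref{LLT} fails for intervals $J$ of bounded length. The natural question is then how often each individual value occurs. Our principal result answers it up to constants.

\begin{theorem}[Exact counts]
\label{main2}
Assume RH and fix $A>0$. For large $T$, uniformly for all integers $m$ with $|m-n|\le A\log n$,
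\begin{equation}
\label{exact}
\PP\Big(N\Big(t+\frac{2\pi n}{\log T}\Big)-N(t)=m\Big)\asymp_A\frac1{\sqrt{\log n}}\exp\Big(-\frac{\pi^2(m-n)^2}{2\log n}\Big).
\end{equation}
\end{theorem}

\textit{Remark:} The lower bound in \eqref{exact} does not follow from an estimate such as \eqref{tail}. The zeros of $\zeta(s)^2$ satisfy the analogue of Theorem \ref{main1}, and their counts are never odd. The proof of Theorem \ref{main2} accordingly depends on a numerical inequality.

\textit{Remark:} One expects the left side of \eqref{exact} to be asymptotic to $g_V(m-n)$ when $m-n=o(\log n)$. We do not prove this. It would show that the signs of Hardy's function at $t$ and $t+2\pi n/\log T$ are asymptotically uncorrelated, and hence that this function is positive half of the time. The latter is a conjecture discussed in \cite{GI}. We have also not removed RH from Theorem \ref{main2}. Recent claims of a proof of RH are mentioned in \cite{Fa}; we make no use of them.

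\vspace{2mm}

\textit{Motivating remarks:} For $\eta=\one_{[0,1]}$, Theorem \ref{MRthm} is due to Fujii \cite{Fu}. General test functions were treated on RH by Bourgade and Kuan \cite{BK} and by Rodgers \cite{Ro}. Fan \cite{Fa} has recently proved unconditional limit theorems for smoother test functions, whose variance is bounded; that case is not considered here. All of these are statements of convergence in distribution or of moments. For counts of eigenvalues of random unitary matrices a local limit theorem is known \cite{FL}, but its proof uses the determinantal structure. We know of no earlier counterpart for the zeta zeros.

Large deviations have been studied mostly for $\log|\zeta(\frac12+it)|$. Hagen and Heap \cite{HH} proved a conjecture of Radziwi\l\l\ \cite{Ra} that the Gaussian tail is asymptotically correct for deviations $o(\log\log T)$. Bounds of the right order at the scale $\log\log T$ are due to Arguin and Bailey \cite{AB} and to Arguin and Creighton \cite{AC}. Dobner \cite{Do} gave unconditional lower bounds for the tails of $S(t)$. For half-lines $J$, Corollary \ref{LLT} is the analogue for linear statistics of the theorem of Hagen and Heap.

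\vspace{2mm}

\textbf{Notation:} We write $e(x)=e^{2\pi ix}$ and $\hat f(\xi)=\int f(x)e(-x\xi)\,dx$, and likewise in two variables. We abbreviate
$$
L=\log T,\qquad h=2\pi n/L,
$$
so that $h=o(1)$. The parameter $T$ is always large. Implied constants may depend on $\eta$, on $A$, and on auxiliary functions once these are fixed. The symbols $\PP$ and $\Et$ refer to the random variable $t$.

\section{Main tools}
\label{2}

As usual $\pi S(t)=\arg\zeta(\frac12+it)$. We have $S(t)\ll\log t$ and
\begin{equation}
\label{dS}
dS(u)=\sum_{\gamma_0}\delta_{\gamma_0}(du)-\frac{\Omega(u)}{2\pi}\,du,
\end{equation}
where $\Omega(u)=\Re\frac{\Gamma'}{\Gamma}(\frac14+\frac{iu}2)-\log\pi=\log(|u|+2)+O(1)$; see \cite[Ch.~9]{Ti}. We regard \eqref{dS} as defining a measure on all of $\R$.

We quote three results. The first is \cite[Theorem 2]{Se}.

\begin{theorem}[Selberg]
\label{Selberg}
For $t\ge2$ and $2\le x\le t^2$ let
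$$
\sigma_{x,t}=\frac12+2\max\Big(\beta_0-\frac12,\ \frac2{\log x}\Big),
$$
the maximum being over the zeros with $|t-\gamma_0|\le x^{3|\beta_0-1/2|}/\log x$. Then
$$
S(t)=\frac1\pi\Im\sum_{q\le x^3}\frac{\Lambda_x(q)}{q^{\sigma_{x,t}+it}\log q}
+O\bigg(\Big(\sigma_{x,t}-\frac12\Big)\bigg(\Big|\sum_{q\le x^3}\frac{\Lambda_x(q)}{q^{\sigma_{x,t}+it}}\Big|+\log t\bigg)\bigg).
$$
Here $\Lambda_x$ does not depend on $t$, $0\le\Lambda_x\le\Lambda$, and $\Lambda_x(q)=\Lambda(q)$ for $q\le x$.
\end{theorem}

The \emph{height} of a positive rational $r=a/b$ in lowest terms is $\hgt(r)=ab$. The next formula also goes back to Selberg. We use the version in \cite[Lemma 4]{RS}.

\begin{theorem}[A twisted second moment]
\label{twisted}
For $\frac12<\sigma\le1$ and $\hgt(r)\le T$,
$$
\int_T^{2T}|\zeta(\sigma+it)|^2r^{-it}dt=\int_T^{2T}\Big(\frac{\zeta(2\sigma)}{\hgt(r)^{\sigma}}+\Big(\frac t{2\pi}\Big)^{1-2\sigma}\frac{\zeta(2-2\sigma)}{\hgt(r)^{1-\sigma}}\Big)dt+O\big(T^{1-\sigma+\eps}\hgt(r)^{1/2}\big).
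$$
\end{theorem}

The third is the explicit formula \cite[Theorem 2.1]{MR}, rescaled so that the zeros near height $T$ have density one. Put $d\nu(a)=dS(2\pi a/L)$.

\begin{theorem}[The explicit formula]
\label{explicit}
Assume RH. If $F$ is continuous, $F(a)\ll(1+|a|)^{-3/2}$, and $\hat F$ has compact support, then
$$
\int F\,d\nu=-\frac1L\sum_{q}\frac{\Lambda(q)}{\sqrt q}\Big(\hat F\Big(\frac{\log q}L\Big)+\hat F\Big(-\frac{\log q}L\Big)\Big)+\int\hat F(\xi)\big(T^{\xi/2}+T^{-\xi/2}\big)d\xi .
$$
\end{theorem}

Let the variables $X_p$, indexed by the primes, be independent and uniform on the unit circle. Extend them to a homomorphism $r\mapsto X(r)$ on the positive rationals, and write $\EX$ for their expectation. A \emph{polynomial of height at most $Y$} is a sum $B=\sum_{\hgt(r)\le Y}b(r)X(r)$. We identify it with the function $B(t)=\sum b(r)r^{-it}$. The frequencies $\log r$ are separated by $\gg1/Y$, so the inequality of Montgomery and Vaughan \cite{MV} gives, for every interval $I$,
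\begin{equation}
\label{MV}
\int_I|B(t)|^2dt=(|I|+O(Y))\,\EX|B|^2 .
\end{equation}
Cauchy--Schwarz gives $(\sum|b(r)|)^2\ll Y\log(2Y)\,\EX|B|^2$. A translation of $t$ changes neither the height nor $\EX|B|^2$.

Maples and Rodgers avoid RH by means of an $L^k$ form of the zero density theorem of Selberg and Jutila. We must work on events of small probability, and for this we prove a form that allows an arbitrary polynomial weight.

\begin{prop}[A weighted zero density estimate]
\label{density}
Let $\mathcal Z_v$ be the set of real numbers within $1/L$ of the ordinate of a zero with $\beta_0\ge\frac12+v/L$. For $v\ge2$ and every polynomial $B$ of height at most $T^{1/50}$,
$$
\frac1T\int_{2T/3}^{3T}\one_{\mathcal Z_v}(t)\,|B(t)|^2dt\ll e^{-v/50}\,\EX|B|^2 .
$$
\end{prop}

\section{An outline of the proof}
\label{3}

\textbf{Step 1:} We express the statistic through $S(t)$ and introduce the prime sums that model it. Let
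$$
W=-\int S(t+hu)\,d\eta(u),\qquad \theta(q)=-\int q^{-ihu}d\eta(u),
$$
$$
Y_p=\frac1\pi\Im\Big(\frac{\theta(p)X_p}{\sqrt p}+\frac{\theta(p^2)X_p^2}{2p}\Big).
$$
For $j\ge1$ put
$$
x_j=T^{1/(16\cdot8^j)},\qquad P_j=\sum_{p\le x_j}Y_p,\qquad Z_j=P_j-P_{j+1},\qquad V_j=\EX P_j^2 .
$$

\begin{lemma}
\label{Step1}
Outside a countable set of $t$ we have $\widetilde\Delta_\eta=W+O(h)$. Moreover $V_j=V+O(j)$.
\end{lemma}

\textbf{Step 2:} From Proposition \ref{density} we deduce that no weight of small height can make $W$ differ much from $P_j$.

\begin{lemma}
\label{Step2}
There is a constant $C_1$ such that the following hold whenever $j\ge2$ and $\EX|B|^2=1$.
\begin{enumerate}[(a)]
\item If $B$ has height at most $T^{1/2}$, then $\Et\big[|B|^2\one_{|Z_j|>4^j}\big]\ll e^{-j8^j/2}$.
\item If $B$ has height at most $T^{1/50}$, then $\Et\big[|B|^2\one_{|W-P_j|>C_18^j}\big]\ll e^{-8^j}$. On RH the bound improves to $e^{-j8^j/2}$.
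\end{enumerate}
Both events are empty if $x_j<2$.
\end{lemma}

\textbf{Step 3:} We construct weights that detect the value of $P_j$. Let $\mathcal H_j$ be the event that $|Z_i|\le4^i$ for all $i\ge j$. A \emph{$j$-weight} is a real-valued polynomial in the $X_p$ with $p\le x_j$, of height at most $T^{(5/8)^j}$.

\begin{lemma}
\label{Step3}
Let $|y|\le AV$ and $\lambda=y/V$.
\begin{enumerate}[(a)]
\item There is a constant $j_0\ge10$ such that, for all $j\ge j_0$ and $v\in\R$, some $j$-weight $B_{j,v}$ satisfies
$$
B_{j,v}^2\gg1\ \text{ on }\ \mathcal H_j\cap\{|P_j-y-v|\le1\},\qquad \EX B_{j,v}^2\ll e^{O(j)}e^{-\lambda v}g_V(y).
$$
\item Let $\eps>0$. If $j$ is fixed and large enough in terms of $\eps$, $A$ and $\eta$, then for large $T$ some $j$-weight $B$ satisfies $\EX B^2=1$,
$$
\EX\big[B^2(P_j-y)^2\big]\le\eps,\qquad B^2\ll_{\eps,j}1/g_V(y)\ \text{ on }\ \mathcal H_j\cap\{|P_j-y|\le1\}.
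$$
\end{enumerate}
\end{lemma}

\textbf{Step 4:} We prove Theorem \ref{main1}, sorting the values of $t$ by the largest $j$ at which an event of Lemma \ref{Step2} occurs. This kind of decomposition is due to Harper \cite{Ha} and to Radziwi\l\l\ and Soundararajan \cite{RS2}. The construction of weights from Fourier integrals of truncated exponentials follows \cite{ABR,AB}, and a very similar one is used in \cite{HH}.

\vspace{2mm}

\textbf{Step 5:} Now let $\eta=\one_{[0,1]}$, so that $W=S(t+h)-S(t)$. An integer-valued variable with mean square less than $1$ vanishes with positive probability. We therefore look for a weight under which $\Delta_\eta-m$ has mean square less than $1$. This mean square involves the pair correlation of zeros at frequencies where it is unknown. The next lemma bounds their contribution explicitly. Let
$$
\rho(a)=-\frac2L\,\Re\sum_{q\le T}\frac{\Lambda(q)}{\sqrt q}X(q)\,e\Big(-\frac{a\log q}L\Big),
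$$
let $\rho^\flat$ be the part of this sum in which $q$ is a power of a prime $p\le x_1=T^{1/128}$, and let $P^\flat=\int_0^n\rho^\flat(a)\,da$.

\begin{lemma}
\label{Step5}
Assume RH. Fix $\eps>0$ and a non-negative Schwartz function $\chi$ of mass $1$ with $\hat\chi$ compactly supported. Let $B$ be a real-valued polynomial in the $X_p$ with $p\le x_1$, of height at most $T^{0.063}$, with $\EX B^2=1$. Then for large $T$ and $|y|\le L$,
\begin{multline*}
\int_\R\frac{\chi(t/T)}T B(t)^2(W-y)^2dt\\
\le\EX\big[B^2(P^\flat-y)^2\big]+0.331\sup_a\EX\big[B^2(1+\eps+\rho^\flat(a))^2\big]+0.495 .
\end{multline*}
\end{lemma}

Weighting a count of zeros by the square of a Dirichlet polynomial is an idea of Montgomery and Odlyzko \cite{MO}, which Inoue \cite{In} has combined with pair correlation to study small gaps. Without a weight, Goldston \cite{Go} bounded the contribution of high frequencies to the mean square of $S(t)$, and Gallagher \cite{Ga} applied extremal functions to pair correlation.

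\vspace{2mm}

\textbf{Step 6:} We multiply the weight of Lemma \ref{Step3}(b) by factors built from Hermite polynomials. This brings the right side of Lemma \ref{Step5} below $0.955$, and Theorem \ref{main2} follows.

\section{Weighted upper bounds for zeros and for $S(t)$}
\label{4}

Everything in this section rests on the following inequality. It limits the effect that a weight of given height can have on a sum over primes.

\begin{lemma}
\label{subG}
For finitely many primes $p$, let $f_p$ be a real function on the unit circle with mean zero and $|f_p|\le a_p$. If $B$ has height at most $Y$ and $\EX|B|^2=1$, then for every $\vartheta>0$,
$$
\EX\Big[|B|^2\exp\sum_pf_p(X_p)\Big]\le Y^{2\vartheta}\exp\Big(3\sum_p\frac{a_p^2}{1-p^{-\vartheta}}\Big).
$$
\end{lemma}

\begin{proof}
Consider one prime, drop the subscript, and put $\varrho=p^{-\vartheta}$. For $G=\sum_{k\in\mathbb Z}c_kz^k$ on the circle let $G_\varrho=\sum c_k\varrho^{|k|}z^k$. We claim that, with respect to normalized measure,
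\begin{equation}
\label{oneprime}
\int e^f|G_\varrho|^2\le e^{3a^2/(1-\varrho)}\|G\|_2^2 .
\end{equation}
If $a>(1-\varrho)/2$, this follows from $e^f\le e^a$. Otherwise $a\le\frac12$, and $e^f\le e^{a^2}(1+f)$. Write $G_\varrho=c_0+u$, so that $u$ has mean zero and $\|u\|_2\le\varrho\|G-c_0\|_2$. Then
\begin{align*}
\int(1+f)|c_0+u|^2&\le|c_0|^2+2a|c_0|\|u\|_2+(1+a)\|u\|_2^2\\
&\le\Big(1+\frac{2a^2}{1-\varrho}\Big)|c_0|^2+(2-\varrho)\|u\|_2^2 .
\end{align*}
Since $(2-\varrho)\varrho^2\le1$, this proves \eqref{oneprime}.

Thus \eqref{oneprime} bounds the norm of the operator $G\mapsto e^{f/2}G_\varrho$. Take the tensor product of these operators over all relevant primes, with $f_p=0$ where no function was given. Its norm is the product of the norms. It maps $\sum b(r)\hgt(r)^\vartheta X(r)$, which has norm at most $Y^\vartheta$, to $B\exp(\frac12\sum f_p)$.
\end{proof}

\begin{corollary}
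\label{moments}
Let $k\ge1$ be an integer and $F=\sum_{p\le T^{1/k}}f_p(X_p)$, where $f_p$ is complex-valued with mean zero and $|f_p|\le a_p$. If $B$ has height at most $T$ and $\EX|B|^2=1$, then
$$
\big(\EX\big[|B|^2|F|^{4k}\big]\big)^{1/4k}\ll\Sigma:=\Big(L\sum_p\frac{a_p^2}{\log p}\Big)^{1/2},
$$
with an absolute implied constant.
\end{corollary}

\begin{proof}
We may suppose $F$ real. Apply Lemma \ref{subG} to $\pm kF/\Sigma$ with $\vartheta=k/L$. As $1-p^{-\vartheta}\ge\frac12\vartheta\log p$, we get $\EX[|B|^2e^{k|F|/\Sigma}]\le2e^{8k}$. Now use $u^{4k}\le(4k)!\,e^u$ for $u\ge0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{density}]
Put $D=T^{1/50}$ and $\sigma_0=\frac12+1/L$, and suppose $\EX|B|^2=1$. Fix a function $\psi$ supported in $[-1,1]$, equal to $1$ on $[-\frac12,\frac12]$, with $\hat\psi(\xi)\ll\exp(-|\xi|^{2/3})$. A cutoff in a Gevrey class of order less than $3/2$ will do. Let
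$$
M(s)=\sum_q\mu(q)\psi\Big(\frac{\log q}{\log D}\Big)q^{-s}.
$$
Define $M(s,X)$ and $\zeta(s,X)$ by inserting $X(q)$ into the Dirichlet series. For $\Re s>\frac12$ the Euler products of $\zeta(s,X)^{\pm1}$ converge almost surely and in every $L^k$. We first show that
\begin{equation}
\label{modelmoll}
\EX\big[|\zeta(\sigma,X)M(\sigma,X)-1|^2|B|^2\big]\ll D^{1/2-\sigma}\qquad(\sigma\ge\sigma_0).
\end{equation}

By Fourier inversion,
$$
\zeta(\sigma_0,X)M(\sigma_0,X)=\int\hat\psi(\xi)\,\frac{\zeta(\sigma_0,X)}{\zeta(\sigma_0-2\pi i\xi/\log D,X)}\,d\xi .
$$
Put $R=2+|\xi|$. The squared modulus of the quotient is $\exp\sum f_p(X_p)$, where $f_p$ has mean zero and $a_p\ll p^{-\sigma_0}\min(1,R\log p/L)$. Splitting at $p=T^{1/R}$ gives
$$
\sum_p a_p^2\ll\log R,\qquad \sum_p\frac{a_p^2}{\log p}\ll\frac RL .
$$
Use Lemma \ref{subG} with $\vartheta=\sqrt R/L$, together with Fatou's lemma and the inequality $(1-p^{-\vartheta})^{-1}\le1+(\vartheta\log p)^{-1}$. It shows that $B$ times the quotient has $L^2$ norm at most $\exp(O(\sqrt R))$. This is integrable against $|\hat\psi|$, which proves \eqref{modelmoll} at $\sigma_0$.

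The rotations $X_p\mapsto X_pp^{-i\tau}$ preserve both the measure and the class of weights $B$. So the $L^2$-valued analytic function
$$
s\mapsto D^{(s-\sigma_0)/2}\big(\zeta(s,X)M(s,X)-1\big)B
$$
has norm $O(1)$ on the whole line $\Re s=\sigma_0$. For fixed $T$ it is bounded in $\Re s\ge\sigma_0$, because the coefficients of $\zeta M-1$ are divisor-bounded and vanish for $q\le\sqrt D$. The Phragm\'en--Lindel\"of principle now gives \eqref{modelmoll}.

We next pass to an integral over $[U,2U]$, where $U\in\{T/2,T,2T\}$ and $\sigma_0\le\sigma<1$. Write $|M(\sigma,X)B|^2=\sum c(r)X(r)$. This has height at most $D^4$, and $\sum|c(r)|\ll D^2L$. Apply Theorem \ref{twisted} to each term. The first main terms add up to $U\,\EX|\zeta(\sigma,X)M(\sigma,X)B|^2$. The second main terms add up to a quantity that is at most zero. Indeed $\zeta(2-2\sigma)<0$, while $\sum c(r)\hgt(r)^{\sigma-1}$ is the integral of a non-negative polynomial against a product of Poisson kernels.

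For the cross term, the approximation $\zeta(s)=\sum_{q\le U}q^{-s}+O(U^{-1/2})$ gives
$$
\frac1U\int_U^{2U}\zeta(\sigma+it)r^{-it}dt=\EX[\zeta(\sigma,X)X(r)]+O\big(T^{-1/2}\hgt(r)\big).
$$
We apply this to the terms of $M|B|^2$, which has height at most $D^3$. The term $|B|^2$ is covered by \eqref{MV}. After division by $U$, all the errors together are $O(T^{-1/2}D^5)$. Hence \eqref{modelmoll} yields
\begin{equation}
\label{moll}
\frac1T\int_{T/2}^{4T}|\zeta M(\sigma+it)-1|^2|B(t)|^2dt\ll D^{1/2-\sigma}\qquad(\sigma_0\le\sigma<1).
\end{equation}

Finally, $|\zeta M-1|^2$ is subharmonic and equals $1$ at each zero. The disc of radius $1/L$ about a zero of height $\asymp T$ lies in $\Re s<1$, by Littlewood's zero-free region. So for $2T/3\le t\le3T$,
$$
\one_{\mathcal Z_v}(t)\le L^2\int_{1/2+(v-1)/L}^1\int_{-2/L}^{2/L}|\zeta M(\sigma+it+iu)-1|^2du\,d\sigma .
$$
Multiply by $|B(t)|^2$, integrate, and apply \eqref{moll} to the translates of $B$.
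\end{proof}

We deduce a weighted form of the approximation to $S(t)$ due to Selberg \cite{Se} and Tsang \cite{Ts}.

\begin{prop}
\label{weightedS}
Let $B$ have height at most $T^{1/50}$, with $\EX|B|^2=1$, and write
$$
\|F\|_{k,B}=\Big(\frac1T\int_{T-1}^{2T+1}|F(t)|^k|B(t)|^2dt\Big)^{1/k}.
$$
Let $k\ge64$ be an integer with $x=T^{1/(16k)}\ge2$. Then on $[T-1,2T+1]$,
$$
\Big|S(t)-\frac1\pi\Im\sum_{p\le x}\Big(\frac1{p^{1/2+it}}+\frac1{2p^{1+2it}}\Big)\Big|\ll\Xi(t)+R(t),
$$
where $\Xi,R\ge0$, $\|\Xi\|_{2k,B}\ll k$ and $\|R\|_{2k,B}\ll\sqrt k$. On RH we have $\Xi=64k$. The implied constants are absolute.
\end{prop}

\begin{proof}
Put $\Xi=(\sigma_{x,t}-\frac12)L$, which equals $64k$ on RH. Suppose that $\Xi>v\ge64k$. Then for some integer $w$ with $v/2-1<w\le L/2$ there is a zero with
$$
w\le(\beta_0-\tfrac12)L<w+1,\qquad|t-\gamma_0|\le16k\,e^{(w+1)/100}/L .
$$
So $t$ lies in one of $O(ke^{w/100})$ translates of $\mathcal Z_w$, each by $O(T^{1/100})$. By Proposition \ref{density}, the set where $\Xi>v$ has weighted measure $\ll k\sum_{w>v/2-1}e^{-w/100}\ll ke^{-v/200}$. Hence $\|\Xi\|_{4k,B}\ll k$.

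Let $Q(\sigma)=\sum_{q\le x^3}\Lambda_x(q)q^{-\sigma-it}$ and $Q^*=\int_{1/2}^\infty|Q'(\sigma)|\,d\sigma$. Then $|Q(\sigma)|\le Q^*$ for $\sigma\ge\frac12$, and Theorem \ref{Selberg} gives
\begin{equation}
\label{Sapprox}
S(t)=\frac1\pi\Im\sum_{q\le x^3}\frac{\Lambda_x(q)}{q^{1/2+it}\log q}+O\Big(\Xi+\frac{\Xi\,Q^*}L\Big).
\end{equation}
If $F$ has height at most $x^3$, then $F^{2k}B$ has height at most $T^{1/2}$. By \eqref{MV}, Corollary \ref{moments} therefore applies to $\|F\|_{4k,B}$. In particular
$$
\|Q'(\sigma)\|_{4k,B}\ll\Big(L\sum_{p\le x^3}\frac{\log^3p}{p^{2\sigma}}\Big)^{1/2}\ll L^{1/2}\min\Big(\log x,\frac1{\sigma-1/2}\Big)^{3/2}.
$$
Thus $\|Q^*\|_{4k,B}\ll L/\sqrt k$, and $\|\Xi Q^*/L\|_{2k,B}\ll\sqrt k$.

It remains to compare the sum in \eqref{Sapprox} with the sum in the statement. Cubes and higher powers of primes contribute $O(1)$. The rest of the difference involves only primes $\sqrt x<p\le x^3$, with $a_p\ll p^{-1/2}$. By Corollary \ref{moments} its norm is $\ll(L/\log x)^{1/2}\ll\sqrt k$.
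\end{proof}

\section{Some extremal functions from harmonic analysis}
\label{5}

The first lemma records the errors in the best one-sided approximations to $|v|/2$ by functions of exponential type. These are known \cite{Va,Li}, and we include the short computation.

\begin{lemma}
\label{extremal}
For $\alpha>0$ there are even continuous functions $K_\pm$ with $0\le K_\pm(v)\ll_\alpha(1+v^2)^{-1}$ such that $\hat K_\pm(\xi)=\mp(2\pi\xi)^{-2}$ for $|\xi|\ge\alpha$, and
$$
\int K_+=\frac1{12\alpha^2},\qquad\int K_-=\frac1{24\alpha^2},\qquad4\int_0^\alpha\xi\hat K_+(\xi)\,d\xi=\frac{2-\log2\pi}{\pi^2}.
$$
\end{lemma}

\begin{proof}
By the rescaling $K(\alpha v)/\alpha$ we may take $\alpha=1$. For $v>0$ put
\begin{align*}
K_+(v)&=\frac{\sin^2\pi v}{\pi^2}\Big(\frac1{2v}+\sum_{j\ge1}\frac v{(v+j)^2}-1\Big),\\
K_-(v)&=\frac{\cos^2\pi v}{\pi^2}\Big(1-\sum_{j\ge0}\frac v{(v+j+\frac12)^2}\Big).
\end{align*}
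The trapezoid and midpoint rules for $\int_v^\infty u^{-2}du$ give the positivity and the decay. The partial fraction expansion of $\pi^2/\sin^2\pi v$ gives
$$
\frac{|v|}2-K_+(v)=\frac v2H(v),\qquad H(v)=\frac{\sin^2\pi v}{\pi^2}\Big(\frac2v+\sum_{j\ne0}\frac{\sgn j}{(v-j)^2}\Big),
$$
$$
\frac{|v|}2+K_-(v)=\frac{\cos^2\pi v}{\pi^2}\Big(1+\frac v2\sum_{j\in\mathbb Z+1/2}\frac{\sgn j}{(v-j)^2}\Big).
$$
The right sides are entire of exponential type $2\pi$, so their distributional Fourier transforms are supported in $[-1,1]$. Away from the origin, $|v|/2$ has transform $-(2\pi\xi)^{-2}$. This gives $\hat K_\pm(\xi)$ for $|\xi|\ge1$.

Since $K_+$ vanishes on $\mathbb Z$ and $K_-$ on $\mathbb Z+\frac12$, Poisson summation gives
$$
\hat K_+(0)=\sum_{j\ne0}\frac1{4\pi^2j^2}=\frac1{12},\qquad\hat K_-(0)=\sum_{j\ne0}\frac{(-1)^{j+1}}{4\pi^2j^2}=\frac1{24}.
$$

By \cite[Theorem 6]{Va}, the transform of $H'/2$ equals $\pi\xi(1-\xi)\cot\pi\xi+\xi$ for $0<\xi<1$. As $K_+=\frac v2(\sgn v-H)$, it follows that $\hat K_+=G'/4\pi^2$ on $(0,1)$, where $G(\xi)=(1-\xi)(\xi^{-1}-\pi\cot\pi\xi)$. We have $G(1^-)=1$ and
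$$
\int_0^1G(\xi)\,d\xi=\int_0^1\log\frac{\pi\xi}{\sin\pi\xi}\,d\xi=\log2\pi-1 .
$$
An integration by parts gives the last assertion.
\end{proof}

Because of the weight, we need a version in two variables. Put $I=\one_{(0,n]}$.

\begin{lemma}
\label{kernel}
Let $\kappa_\pm$ be the image of the measure $K_\pm(v)\,dv\,d\tau$ on $\R\times[0,1]$ under $(v,\tau)\mapsto((1-\tau)v,-\tau v)$. Let $\kappa$ be the sum of the translates of $\kappa_+$ by $(0,0)$ and $(n,n)$ and of $\kappa_-$ by $(n,0)$ and $(0,n)$. Then $\kappa$ is a symmetric positive measure on $\R^2$ of mass $1/(4\alpha^2)$, and
$$
\Psi(\xi,\xi'):=\hat I(\xi)\hat I(\xi')+\hat\kappa(\xi,\xi')
$$
vanishes whenever $\xi\xi'<0$ and $|\xi|,|\xi'|\ge\alpha$. Moreover
$$
\hat\kappa(\xi,-\xi)=2\hat K_+(\xi)+2\hat K_-(\xi)\cos2\pi n\xi .
$$
\end{lemma}

\begin{proof}
We have $\hat\kappa_\pm(\xi,\xi')=\int_0^1\hat K_\pm((1-\tau)\xi-\tau\xi')\,d\tau$. With $z=e(-n\xi)$ and $z'=e(-n\xi')$,
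$$
\hat\kappa=(1+zz')\hat\kappa_++(z+z')\hat\kappa_-,\qquad\hat I(\xi)\hat I(\xi')=-\frac{(1-z)(1-z')}{4\pi^2\xi\xi'}.
$$
In the stated region the segment from $\xi$ to $-\xi'$ avoids $(-\alpha,\alpha)$, so
$$
\hat\kappa_\pm(\xi,\xi')=\mp\frac1{4\pi^2}\int_0^1\frac{d\tau}{((1-\tau)\xi-\tau\xi')^2}=\pm\frac1{4\pi^2\xi\xi'}.
$$
Hence $\Psi=0$ there. The other assertions are immediate.
\end{proof}

The last lemma shows how far a polynomial weight of given degree can reduce the variance of a Gaussian. The bound it uses for Hermite zeros is classical \cite[\S6.31]{Sz}.

\begin{lemma}
\label{hermite}
Let $\mathcal N$ be a standard normal variable and let $d\ge2$ be even. There is a real even polynomial $b_d$ of degree $d$ such that $b_d(\mathcal N)^2$ has mean $1$ and $\mathcal N^2b_d(\mathcal N)^2$ has mean at most $5/(2d+5)$.
\end{lemma}

\begin{proof}
Write $d+2=2k$, and let $u_1<\dots<u_k$ be the positive zeros of the Hermite polynomial $\mathrm{He}_{2k}$. Let $b_d$ be $\mathrm{He}_{2k}(u)/(u^2-u_1^2)$, normalized. Gauss quadrature at the $2k$ zeros is exact up to degree $2d+3$, so the second mean equals $u_1^2$. Now $\mathrm{He}_{2k}$ is proportional to
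$$
1-ku^2+\frac{k(k-1)}6u^4-\frac{k(k-1)(k-2)}{90}u^6+\cdots .
$$
Newton's identities give $\sum u_i^{-4}=k(2k+1)/3$ and $\sum u_i^{-6}=k(2k+1)(4k+1)/15$. Therefore $u_1^2\le\sum u_i^{-4}/\sum u_i^{-6}=5/(4k+1)$.
\end{proof}

\section{A proof of the main results}
\label{6}

We follow the numbering of section \ref{3}.

\vspace{2mm}

\textbf{Step 1.}
\begin{proof}[Proof of Lemma \ref{Step1}]
Integrate $\eta((u-t)/h)$ against \eqref{dS}. The term with $\Omega$ gives $n\int\eta+O(h)$. The term with $dS$ gives $W$ after an integration by parts, unless $S$ and the test function share a discontinuity. That happens for only countably many $t$.

Let $f(\xi)=|2\pi\xi\hat\eta(\xi)|^2$. This is the squared modulus of the transform of the compactly supported measure $d\eta$. So $f$ and $f'$ are bounded, and $f(0)=0$. We have
$$
\EX Y_p^2=\frac{f(n\log p/L)}{2\pi^2p}+O(p^{-2}).
$$
The prime number theorem and partial summation give
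$$
\sum_{p\le T}\EX Y_p^2=\frac1{2\pi^2}\int_0^nf(\xi)\frac{d\xi}\xi+O(1)=V+O(1).
$$
The primes $x_j<p\le T$ contribute $O(j)$.
\end{proof}

Note also that $V\to\infty$ and $V\ll\log L$.

\vspace{2mm}

\textbf{Step 2.}
\begin{proof}[Proof of Lemma \ref{Step2}]
Put $k=8^j$. If $x_j<2$, then $Z_j=P_j=0$ and $W\ll L\ll k$, so both events are empty for large $C_1$. Suppose $x_j\ge2$.

The polynomial $Z_j^{2k}B$ has height at most $T^{3/4}$. Corollary \ref{moments} and \eqref{MV} give $\Et[|B|^2Z_j^{4k}]\le(Ck)^{2k}$. By Markov's inequality the quantity in (a) is at most $(C2^{-j})^{2k}$, which suffices.

For (b), apply Proposition \ref{weightedS} at $t+hu$, with the corresponding translate of $B$, and integrate against $|d\eta(u)|$. By Minkowski's inequality $\Et[|B|^2(W-P_j)^{2k}]\le(Ck)^{2k}$. On RH the same argument gives $\Et[|B|^2(|W-P_j|-Ck)_+^{2k}]\le(Ck)^k$. For large $C_1$, Markov's inequality gives the bounds $e^{-k}$ and $k^{-k}$ respectively.
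\end{proof}

\vspace{2mm}

\textbf{Step 3.} Define
$$
E_j(z)=\prod_{i\ge j}\ \sum_{0\le k<5^i}\frac{(zZ_i)^k}{k!},\qquad\Theta_j(z)=E_j(z)e^{-zP_j}.
$$
The height of $E_j(z)$ is at most $\prod_{i\ge j}x_i^{2\cdot5^i}\le T^{(5/8)^j}$. Since $|w|^d/d!\le e^{-d+e|w|}$, we have
\begin{equation}
\label{taylor}
\Big|e^{-w}\sum_{k<d}\frac{w^k}{k!}-1\Big|\le e^{-d+5|w|}.
\end{equation}
Fix $R$. It follows that
\begin{equation}
\label{Thetagood}
\Theta_j(z)=1+O_R(e^{-4^j})\quad\text{on }\mathcal H_j,\text{ for }|z|\le R.
\end{equation}
We also claim that for $|z|,|z_1|,|z_2|\le R$,
\begin{equation}
\label{mgf}
\EX\big[\Theta_j(z_1)\Theta_j(z_2)e^{zP_j}\big]=e^{z^2V_j/2}\big(H_j(z)+O_R(e^{-5^j})\big).
\end{equation}
Here $H_j(z)=e^{-z^2V_j/2}\,\EX e^{zP_j}$ is entire and $O_R(1)$, and $H_j(z)\gg_R1$ for real $z$.

To see this, note that $\exp(-z^2\EX Y_p^2/2)\,\EX e^{zY_p}=1+O_R(p^{-3/2})$, and that this quantity is $\gg_R1$ for real $z$. This gives the assertions about $H_j$, and the same upper bound for any subproduct. Each $Z_i$ has bounded variance, so $\EX e^{C|Z_i|}\ll_C1$. By \eqref{taylor}, inserting the $i$th factors of $\Theta_j(z_1)$ and $\Theta_j(z_2)$ changes $\exp(-z^2\EX Z_i^2/2)\,\EX e^{zZ_i}$ by $O_R(e^{-5^i})$. The $Z_i$ are independent, and multiplying over $i\ge j$ gives \eqref{mgf}.

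\begin{proof}[Proof of Lemma \ref{Step3}]
Let $\varphi\ge0$ be smooth, even, compactly supported and of mass $1$. With $z=\lambda/2+is$, put
$$
B_{j,v}=\int\varphi(s)e^{-z(y+v)}E_j(z)\,ds=\int\varphi(s)\Theta_j(z)e^{z(P_j-y-v)}ds .
$$
This is real because $\varphi$ is even, so it is a $j$-weight. With $w=\lambda+i(s+s')$, \eqref{mgf} gives
\begin{equation}
\label{Bsq}
\EX B_{j,v}^2=\iint\varphi(s)\varphi(s')e^{w^2V_j/2-w(y+v)}\big(H_j(w)+O(e^{-5^j})\big)ds\,ds' .
\end{equation}

For (a), take $\varphi$ supported in $[-1,1]$. Then $\int\varphi(s)e^{isu}ds\ge\cos1$ for $|u|\le1$, and \eqref{Thetagood} gives the lower bound once $j_0$ is large. By \eqref{Bsq},
$$
\EX B_{j,v}^2\ll(1+V_j)^{-1/2}e^{\lambda^2V_j/2-\lambda(y+v)}.
$$
As $V_j=V+O(j)$, this is the required upper bound.

For (b), dilate $\varphi$ so that $\int\varphi'^2\le\frac\eps2\int\varphi^2$, and take $v=0$. With $\tau=s+s'$, the exponent in \eqref{Bsq} is
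$$
\tfrac12\lambda^2V_j-\lambda y-\tfrac12\tau^2V_j+i\tau(\lambda V_j-y),
$$
and $\lambda V_j-y=O(j)$. For fixed $j$ we have $V_j\to\infty$, so the integral concentrates at $\tau=0$. Hence
\begin{equation}
\label{Bsq2}
\EX B_{j,0}^2=\sqrt{\frac{2\pi}{V_j}}\,e^{\lambda^2V_j/2-\lambda y}\Big(H_j(\lambda)\int\varphi^2+O(e^{-5^j})+o(1)\Big).
\end{equation}
An integration by parts gives
$$
(P_j-y)B_{j,0}=i\int\frac{\partial}{\partial s}\big(\varphi(s)\Theta_j(z)\big)e^{z(P_j-y)}ds .
$$
By Cauchy's estimate, differentiating \eqref{mgf} in $z_1$ or $z_2$ leaves only the error term. So the mean square of $(P_j-y)B_{j,0}$ is given by \eqref{Bsq2} with $\int\varphi'^2$ in place of $\int\varphi^2$. For large $j$ the ratio of the two mean squares is at most $\eps$, and $\EX B_{j,0}^2\asymp_{\eps,j}g_V(y)$. By \eqref{Thetagood}, $B_{j,0}$ is bounded on $\mathcal H_j\cap\{|P_j-y|\le1\}$. Normalizing $B_{j,0}$ gives $B$.
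\end{proof}

\vspace{2mm}

\textbf{Step 4.}
\begin{proof}[Proof of Theorem \ref{main1}]
We begin with (i) and (iii). For $|y|\le AV$ we have $g_V(y+O(1))\asymp g_V(y)$. By Lemma \ref{Step1}, monotonicity in $y$, and the symmetry $\eta\mapsto-\eta$, it is enough to prove \eqref{tail} for $W$ and $y\ge1$.

Put $\lambda=y/V$. Fix a smooth even $\omega$, supported in $[-1,1]$ and equal to $1$ near $0$. With $z=\lambda+is$, define the polynomial
$$
G=\frac1{2\pi}\int\omega(s)e^{-zy}E_{j_0}(z)\frac{ds}z .
$$
By \eqref{mgf}, $e^{-z^2V/2}\,\EX E_{j_0}(z)$ is entire and bounded on fixed discs. It equals $1$ at $z=0$, so it is $1+O(|z|)$. Also $z^2V/2-zy=-y^2/2V-s^2V/2$. Therefore
$$
\EX G=\frac1{2\pi}\int_\R e^{z^2V/2-zy}\frac{ds}z+O(g_V(y))=\int_y^\infty g_V(u)\,du+O(g_V(y)).
$$
Since $\EX|G|^2\ll L^{O(1)}$, polarizing \eqref{MV} gives $\Et G=\EX G+O(T^{-1/2})$. As $g_V(y)\ge L^{-O(1)}$, it remains to prove
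\begin{equation}
\label{L1}
\Et\big|G-\one_{W>y}\big|\ll g_V(y).
\end{equation}

Let $\mathcal G_j$ be the part of $\mathcal H_j$ on which $|W-P_i|\le C_18^i$ for all $i\ge j$. These events increase with $j$ and are eventually certain. So $\mathcal F_{j_0}=\mathcal G_{j_0}$ and the events $\mathcal F_j=\mathcal G_j\setminus\mathcal G_{j-1}$, $j>j_0$, form a partition. Write $E_{j_0}=U_jE_j$, where $U_j$ is the product of the factors with $j_0\le i<j$, and put
$$
U_j^*=\Big(\int_{|z|=A+3}|U_j(z)|^2|dz|\Big)^{1/2}\gg\max_{|z|\le A+2}|U_j(z)|\ge1 .
$$
With $u=P_j-y$ we have
$$
G=\frac1{2\pi}\int\omega(s)\frac{e^{zu}}z\,ds+\frac{e^{\lambda u}}{2\pi}\int\omega(s)\frac{\Theta_j(z)U_j(z)-1}z\,e^{isu}ds .
$$
The first term is $\one_{u>0}+O(e^{\lambda u}/(1+u^2))$. This follows from Perron's formula, because $\int(1-\omega(s))e^{isu}z^{-1}ds$ is bounded, and is $O(u^{-2})$ after two integrations by parts. In the second term the quotient is entire, since $\Theta_j(0)U_j(0)=1$. On $\mathcal H_j$ the quotient and its first two derivatives are $O(U_j^*)$ in the range of integration, by \eqref{Thetagood} and Cauchy's estimate. So the second term is $O(U_j^*e^{\lambda u}/(1+u^2))$ there.

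On $\mathcal F_j$, the indicators $\one_{u>0}$ and $\one_{W>y}$ can differ only if $|u|\le C_18^j$. Hence on $\mathcal F_j$, by Lemma \ref{Step3}(a),
$$
|G-\one_{W>y}|\ll64^je^{\lambda C_18^j}U_j^*\frac{e^{\lambda u}}{1+u^2}\ll64^je^{\lambda C_18^j}U_j^*\sum_{v\in\mathbb Z}\frac{e^{\lambda v}}{1+v^2}B_{j,v}^2 .
$$
The polynomials $U_j$ and $B_{j,v}$ involve disjoint sets of primes, and $\EX|U_j(z)|^2\le e^{O(j)}$ for $|z|=A+3$. So \eqref{MV} and Lemma \ref{Step2} give, respectively,
$$
\Et\big[U_j^{*2}B_{j,v}^2\big]\ll e^{O(j)}\EX B_{j,v}^2,\qquad\Et\big[\one_{\mathcal F_j}B_{j,v}^2\big]\ll e^{-8^{j-1}}\EX B_{j,v}^2 .
$$
(The second bound is trivial for $j=j_0$.) By Cauchy--Schwarz and Lemma \ref{Step3}(a),
$$
\Et\big|G-\one_{W>y}\big|\ll g_V(y)\sum_{j\ge j_0}\exp\Big(O(j)+\lambda C_18^j-\frac{8^j}{16}\Big).
$$
The series is bounded for $\lambda\le1/(32C_1)$, which proves \eqref{L1} and (i). On RH the term $8^j/16$ becomes $(j-1)8^j/32$. The series is then bounded for $\lambda\le A$, which proves (iii).

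For (ii), take $B$ from Lemma \ref{Step3}(b) with $\eps=1/10$ and a large fixed $j$. By \eqref{MV}, Chebyshev's inequality and Lemma \ref{Step2}, the event $\mathcal A=\mathcal G_j\cap\{|P_j-y|\le1\}$ satisfies $\Et[\one_{\mathcal A}B^2]\ge\frac12$. On $\mathcal A$ we have $B^2\ll1/g_V(y)$, so $\PP(\mathcal A)\gg g_V(y)$. On $\mathcal A$ we also have $|\widetilde\Delta_\eta-y|\le C_18^j+2$ almost surely.
\end{proof}

\begin{proof}[Proof of Corollary \ref{LLT}]
Apply \eqref{tail} at the endpoints of $J\cap[-cV,cV]$. The tails beyond $\pm cV$ have probability and Gaussian mass $O(g_V(cV))$. So the total error is $O(\sup_Jg_V)$. The hypotheses on $J$ imply $\sup_Jg_V=o(\int_Jg_V)$.
\end{proof}

\vspace{2mm}

\textbf{Step 5.}
\begin{proof}[Proof of Lemma \ref{Step5}]
We use Lemma \ref{kernel} with $\alpha=0.87$. Put $T'=TL/2\pi$ and
$$
w(x)=\frac{\chi(x/T')}{T'}B(2\pi x/L)^2 .
$$
If $B^2=\sum c(r)X(r)$, then $\hat w(\xi)=\sum c(r)\hat\chi\big(T'(\xi+\log r/L)\big)$. Thus $\hat w$ is supported in $[-0.127,0.127]$, and $\|\hat w\|_1\ll T^{-0.937}$. A rational $r\ne1$ has $|\log r|\gg\hgt(r)^{-1/2}$, and $B^2$ has height at most $T^{0.126}$. Hence for large $T$,
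\begin{equation}
\label{diag}
\hat w(\log r/L)=\EX[B^2X(r)]\qquad\text{if }\hgt(r)\le T^{1.867}.
\end{equation}
In particular $\int w=1$.

The integral to be bounded is
$$
\mathcal I=\int w(x)\Big(\int I(a-x)\,d\nu(a)-y\Big)^2dx .
$$
Let $f(a,b)$ be the density of the measure obtained by translating $\kappa$ by $(x,x)$ and averaging against $w(x)\,dx$. It is a sum of four translates of the functions
$$
K_\pm(a-b)\int_0^1w(\tau a+(1-\tau)b)\,d\tau .
$$
In particular $f\ge0$. If $|a-b|\le\frac12\max(|a|,|b|)$, the integral here is controlled by the rapid decay of $\chi$. Otherwise it is at most $1/|a-b|$. It follows that $f(a,b)\ll(|a|+|b|)^{-3}$, uniformly in $T$, when $\max(|a|,|b|)>T^{1+\eps/2}$.

By \eqref{dS}, the measure $d\nu^*=d\nu+(1+\eps)\,da$ is non-negative on $|a|\le T^{1+\eps/2}$. Its total variation on $[a,a+1]$ is $O(\log(|a|+2))$. Therefore
\begin{equation}
\label{positive}
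\mathcal I\le\mathcal I+\iint f\,d\nu^*d\nu^*+o(1).
\end{equation}

Expand the right side of \eqref{positive} as a quadratic expression in $\nu$. The kernel of the quadratic part has Fourier transform $\hat w(\xi+\xi')\Psi(\xi,\xi')$. The kernel of the linear part has Fourier transform
$$
\hat w(\xi)\big(2(1+\eps)\hat\kappa(\xi,0)-2y\hat I(\xi)\big).
$$
By Lemma \ref{kernel}, if $|\xi+\xi'|\le0.127$ and $\Psi(\xi,\xi')\ne0$, then $\min(|\xi|,|\xi'|)<0.87$. Consequently
\begin{equation}
\label{support}
\max(|\xi|,|\xi'|)<1,\qquad|\xi|+|\xi'|\le1.867 .
\end{equation}
Both transforms thus have compact support. For fixed $T$ the kernels are $O((1+|a|)^{-3/2}(1+|b|)^{-3/2})$ and $O((1+|a|)^{-3/2})$. We may therefore apply Theorem \ref{explicit} in each variable.

The terms that involve the final integral in Theorem \ref{explicit} contribute
$$
\ll L^{O(1)}T^{1.867/2}\|\hat w\|_1=o(1),
$$
by \eqref{support} and the bound $\sum_{q\le T}\Lambda(q)/q\ll L$. In the remaining terms, which involve prime powers up to $T$, we may replace $\hat w(\log r/L)$ by $\EX[B^2X(r)]$. Indeed both vanish if $|\log r|>0.127L$, and otherwise either $\Psi$ vanishes or \eqref{diag} applies. Collecting the terms again, we obtain
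\begin{multline}
\label{model}
\mathcal I\le\EX\Big[B^2\Big(\int_0^n\rho(a)\,da-y\Big)^2\Big]\\
+\EX\Big[B^2\iint(1+\eps+\rho(a))(1+\eps+\rho(b))\,d\kappa(a,b)\Big]+o(1).
\end{multline}

The function $\rho-\rho^\flat$ has mean zero and is independent of $B$ and $\rho^\flat$, so the cross terms in \eqref{model} vanish. The terms without $\rho-\rho^\flat$ are bounded by the first two terms in the lemma, by Cauchy--Schwarz and because $\kappa$ has mass $1/(4\alpha^2)<0.331$. By the prime number theorem and $n=o(L)$, the terms quadratic in $\rho-\rho^\flat$ equal
$$
2\int_{1/128}^1\xi\big(|\hat I(\xi)|^2+\hat\kappa(\xi,-\xi)\big)d\xi+o(1).
$$
Since $n\to\infty$, the Riemann--Lebesgue lemma reduces this to
$$
\frac{\log128}{\pi^2}+4\int_{1/128}^1\xi\hat K_+(\xi)\,d\xi+o(1).
$$
By Lemma \ref{extremal} and the bound $|\hat K_+|\le1/(12\alpha^2)$, this is at most
$$
\frac{\log(128\alpha)+2-\log2\pi}{\pi^2}+10^{-4}+o(1).
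$$
The fraction equals $0.4939\ldots$, so the total is less than $0.495$ for large $T$.
\end{proof}

\vspace{2mm}

\textbf{Step 6.}
\begin{proof}[Proof of Theorem \ref{main2}]
Let $\Delta=N(t+h)-N(t)$ and $y=m-n$. Then $|y|\ll V$, and the right side of \eqref{exact} is $\asymp g_V(y)$. The upper bound follows from Theorem \ref{main1}(iii), applied at $y\pm\frac12$.

For the lower bound, fix a small $\eps>0$ and then a large $j$. Let $B_1$ be the weight of Lemma \ref{Step3}(b). For $1\le i<j$, let $Z_i'$ and $\rho_i(a)$ be the parts of $Z_i$ and $\rho(a)$ that come from the first powers of the primes $x_{i+1}<p\le x_i$. The prime number theorem gives
$$
\EX Z_i'^2\to v_0:=\frac{\log8}{\pi^2},\qquad\sum_{i<j}\EX\rho_i(a)^2\le\frac2{L^2}\sum_{p\le x_1}\frac{\log^2p}p\to\frac1{128^2}.
$$
With the polynomials of Lemma \ref{hermite}, let $B_2$ be the multiple of
$$
\prod_{1\le i<j}b_{4^i}\big(Z_i'/\sqrt{v_0}\big)
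$$
for which $\EX B_2^2=1$. Its height is at most $\prod_{i\ge1}x_i^{4^i}=T^{1/16}$. It is independent of $B_1$. For large $j$, the weight $B=B_1B_2$ therefore meets the conditions of Lemma \ref{Step5}.

The pair $(Z_i',\rho_i(a))$ is a sum of independent centered terms of size $o(1)$, with bounded total variance. So its mixed moments agree up to $o(1)$ with those of a Gaussian pair of the same covariance, uniformly in $a$. For a Gaussian pair, the $i$th factor of $B_2^2$ multiplies the variance of the first coordinate by at most $5/(2\cdot4^i+5)$. It does not increase the variance of the second, which is a multiple of the first plus an independent variable. The factor is even, so both coordinates keep mean zero. Different values of $i$ remain independent under the weight. Hence
$$
\EX\Big[B^2\Big(\sum_{i<j}Z_i'\Big)^2\Big]\le v_0\sum_{i\ge1}\frac5{2\cdot4^i+5}+o(1)\le0.571\,v_0+o(1)<0.121
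$$
and
$$
\EX\Big[B^2\Big(\sum_{i<j}\rho_i(a)\Big)^2\Big]\le\frac1{128^2}+o(1).
$$

The difference $P^\flat-P_j-\sum_{i<j}Z_i'$ consists of squares of primes $p>x_j$ and of higher prime powers. The former have weighted mean square $o(1)$ by Corollary \ref{moments}, and the latter contribute $O(h)$ pointwise. By the same corollary, $\rho^\flat(a)-\sum_{i<j}\rho_i(a)$ has weighted mean square $O(8^{-j})+o(1)$. Also $\EX[B^2(P_j-y)^2]\le\eps$. Since
$$
0.121+0.331\Big(1+\frac1{128}\Big)^2+0.495<0.953,
$$
we can choose $\eps$ and $j$ so that the right side of Lemma \ref{Step5} is less than $0.955$ for large $T$.

Choose $\chi$ in that lemma with $\chi\le1$ and $\int_1^2\chi\ge1-\eps$, by convolving $\one_{[1,2]}$ with a suitable kernel. On $[T,2T]$ the integer $\Delta-m$ equals $W-y+o(1)$, so
$$
\one_{\Delta=m}\ge1-(1+o(1))(W-y)^2 .
$$
Multiply by $\chi(t/T)B(t)^2/T$ and integrate over $[T,2T]$. By \eqref{MV} and partial integration, the constant term contributes at least $1-\eps-o(1)$. For small $\eps$ we conclude that
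\begin{equation}
\label{positiveprob}
\Et\big[\one_{\Delta=m}B^2\big]\ge0.04 .
\end{equation}

It remains to remove the weight. By \eqref{MV} and Lemma \ref{Step2}(a), the complement of $\mathcal H_j\cap\{|P_j-y|\le1\}$ contributes at most $0.01$ to \eqref{positiveprob}, provided $\eps$ is small and $j$ is large. Also $\Et[B^2B_2^2]\ll\EX B_2^4\ll_j1$. So for a large constant $C_2$, the event $|B_2|>C_2$ contributes at most $0.01$. Off these two events we have $B^2\ll1/g_V(y)$, by Lemma \ref{Step3}(b). Hence $\PP(\Delta=m)\gg g_V(y)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} L.-P. Arguin and E. Bailey, Large deviation estimates of Selberg's central limit theorem and applications, arXiv:2202.06799.

\bibitem{ABR} L.-P. Arguin, P. Bourgade and M. Radziwi\l\l, The Fyodorov--Hiary--Keating conjecture. I, arXiv:2007.00988.

\bibitem{AC} L.-P. Arguin and N. Creighton, Lower bounds for the large deviations and moments of the Riemann zeta function on the critical line, arXiv:2603.01711.

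\bibitem{BK} P. Bourgade and J. Kuan, Strong Szeg\H{o} asymptotics and zeros of the zeta function, {\it Comm. Pure Appl. Math.} {\bf 67} (2014), pp. 1028--1044.

\bibitem{Do} A. Dobner, Large deviations of the argument of the Riemann zeta function, arXiv:2101.01747.

\bibitem{Fa} Y. Fan, Field convergence and multilinear statistics of the zeros of the Riemann zeta-function, arXiv:2612.25550.

\bibitem{FL} P. J. Forrester and J. L. Lebowitz, Local central limit theorem for determinantal point processes, {\it J. Stat. Phys.} {\bf 157} (2014), pp. 60--69.

\bibitem{Fu} A. Fujii, On the zeros of Dirichlet $L$-functions. I, {\it Trans. Amer. Math. Soc.} {\bf 196} (1974), pp. 225--235.

\bibitem{Ga} P. X. Gallagher, Pair correlation of zeros of the zeta function, {\it J. Reine Angew. Math.} {\bf 362} (1985), pp. 72--86.

\bibitem{Go} D. A. Goldston, On the function $S(T)$ in the theory of the Riemann zeta-function, {\it J. Number Theory} {\bf 27} (1987), pp. 149--177.

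\bibitem{GI} S. M. Gonek and A. Ivi\'c, On the distribution of positive and negative values of Hardy's $Z$-function, {\it J. Number Theory} {\bf 174} (2017), pp. 189--201.

\bibitem{HH} M. V. Hagen and W. Heap, Asymptotics in Selberg's central limit theorem, arXiv:2612.30998.

\bibitem{Ha} A. J. Harper, Sharp conditional bounds for moments of the Riemann zeta function, arXiv:1305.4618.

\bibitem{In} S. Inoue, Small gaps between consecutive zeros of the Riemann zeta-function, preprint (2026).

\bibitem{Li} F. Littmann, Entire majorants via Euler--Maclaurin summation, {\it Trans. Amer. Math. Soc.} {\bf 358} (2006), pp. 2821--2836.

\bibitem{MR} K. Maples and B. Rodgers, Bootstrapped zero density estimates and a central limit theorem for the zeros of the zeta function, arXiv:1404.3080.

\bibitem{MO} H. L. Montgomery and A. M. Odlyzko, Gaps between zeros of the zeta function, in {\it Topics in Classical Number Theory} (North-Holland, 1984), pp. 1079--1106.

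\bibitem{MV} H. L. Montgomery and R. C. Vaughan, Hilbert's inequality, {\it J. London Math. Soc. (2)} {\bf 8} (1974), pp. 73--82.

\bibitem{Ra} M. Radziwi\l\l, Large deviations in Selberg's central limit theorem, arXiv:1108.5092.

\bibitem{RS2} M. Radziwi\l\l\ and K. Soundararajan, Moments and distribution of central $L$-values of quadratic twists of elliptic curves, {\it Invent. Math.} {\bf 202} (2015), pp. 1029--1068.

\bibitem{RS} M. Radziwi\l\l\ and K. Soundararajan, Selberg's central limit theorem for $\log|\zeta(1/2+it)|$, {\it Enseign. Math.} {\bf 63} (2017), pp. 1--19; arXiv:1509.06827.

\bibitem{Ro} B. Rodgers, A central limit theorem for the zeroes of the zeta function, {\it Int. J. Number Theory} {\bf 10} (2014), pp. 483--511.

\bibitem{Se} A. Selberg, Contributions to the theory of the Riemann zeta-function, {\it Arch. Math. Naturvid.} {\bf 48}(5) (1946), pp. 89--155.

\bibitem{Sz} G. Szeg\H{o}, {\it Orthogonal Polynomials}, 4th edition (AMS, 1975).

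\bibitem{Ti} E. C. Titchmarsh, {\it The Theory of the Riemann Zeta-function}, 2nd edition, revised by D. R. Heath-Brown (Clarendon Press, 1986).

\bibitem{Ts} K.-M. Tsang, Some $\Omega$-theorems for the Riemann zeta-function, {\it Acta Arith.} {\bf 46} (1986), pp. 369--395.

\bibitem{Va} J. D. Vaaler, Some extremal functions in Fourier analysis, {\it Bull. Amer. Math. Soc.} {\bf 12} (1985), pp. 183--216.

\end{thebibliography}
\end{document}
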